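\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tb}{\bar\theta}
\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Exact vacuum angle dependence in a scale invariant model
with a strongly interacting hidden sector}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
\noindent
We study the vacuum angle $\theta_h$ of a QCD-like hidden sector in the scale invariant
model of Hur and Ko. The Di~Vecchia--Veneziano potential, coupled to the messenger and
Higgs fields, is minimized exactly at tree level for any number $N\ge2$ of flavors and any
nonzero Yukawa couplings. We prove that the hidden-sector energy is convex in the square of
the messenger field, so that the ground state is unique up to symmetries. For odd $N$ the
period in $\theta_h$ is $\pi$, and CP is spontaneously broken at $\theta_h=\pi/2$ but not
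at $\pi$. For $N\ge3$ the angle lowers the Higgs expectation value by less than $11\%$.
For $N=2$ the known small-mass formulas fail just where they predict a sizable pion mass
difference, and we replace them by exact ones. The Higgs expectation value then has a
nonzero lower bound. For arbitrarily light quarks, the response of the messenger enhances
the pion mass difference, and the quartic coupling required by the Higgs mass, by a factor
of up to $3/2$. Whenever CP is violated, every flavor-singlet meson mixes with the Higgs
particle. For unequal quark masses this includes $\pi^0$, whose mixing we obtain in closed
form.
\end{abstract}
\end{titlepage}

\section{Introduction}
A classically scale invariant theory has to generate the electroweak scale dynamically.
In the model of Hur and Ko \cite{HurKo,Hol} this is done by the quark condensate of a
QCD-like hidden sector. The condensate gives a vacuum expectation value (VEV) to a real
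singlet $S$, which supplies both the Higgs mass term and the hidden quark masses. The
hidden pions are candidates for cold dark matter.

Maedan \cite{Mae} added a vacuum angle $\theta_h$ to this model, for two flavors and at
lowest order in the hidden quark masses $m_1,m_2$. He found that the Higgs VEV depends on
$\theta_h$, that the condition fixing the Higgs mass does not at this order, and that the
$\pi^\pm$--$\pi^0$ mass difference becomes important for $\theta_h\approx\pi$ and
$m_1\approx m_2$. Three or more flavors were left open. The two-flavor formulas are also
incomplete: at $\theta_h=\pi$ and $m_1\to m_2$ they give a vanishing Higgs VEV and a
negative $m(\pi^0)^2$.

Let us recall what is known in QCD, where the quark masses are fixed numbers. The
dependence on the vacuum angle is described at large $N_c$ by the Di~Vecchia--Veneziano
(DVV) Lagrangian \cite{DVV}. At $\theta=\pi$ there is a phase with spontaneous CP
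violation \cite{Das,Cre,Smi,Tyt}, on whose boundary a neutral meson is massless
\cite{AokCre,GKS}. Di~Vecchia, Rossi, Veneziano and Yankielowicz \cite{DRVY} gave the phase
diagram and the spectrum for general quark masses, and theirs is the closest work on the
QCD side. The pion mass difference at nonzero $\theta$ is also known in chiral perturbation
theory \cite{Ach}. For hidden sectors, the effects of the angle on pion dark matter have
been studied in Ref.~\cite{GLZ}, and Ref.~\cite{Hid} estimates that a heavy scalar coupled
to the quarks shifts the CP boundary by at most a factor of order one. That CP violation
can mix a dark pion with a Higgs field is known from other models \cite{Ber,CLS}.

In the scale invariant model the quark masses are not fixed numbers. They are proportional
to $S$, and $S$ is determined by the same vacuum energy which depends on $\theta_h$. In
this paper we solve this coupled problem for any number of flavors. The main tool is an
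inequality, Eq.~(\ref{gam}), which limits the response of the hidden sector to $S$.
Throughout, ``exact'' refers to the tree-level DVV model used in Ref.~\cite{Mae}, with no
further expansion.

Section~2 determines the ground state. In Sect.~3 we derive the effects of $\theta_h$ on the
Higgs VEV, on the Higgs mass, on the pion mass difference and on the stability of $\pi^0$.
Section~4 contains the conclusion and the limits of the analysis.

\section{Ground state of the hidden sector coupled to the messenger}
The hidden quarks $q_i$ $(i=1,\dots,N;\ N\ge2)$ couple to $S$ through $-y_iS\bar q_iq_i$,
with $0<y_1\le\dots\le y_N$. We write $\hat y={\rm diag}(y_i)$ and
$\sigma=|\langle\bar qq\rangle|$, and denote by $\tau$ the topological susceptibility of
the pure gauge theory. The meson field $U\in U(N)$ has the kinetic term
$(f_\pi^2/4)\Tr\partial_\mu U\partial^\mu U^\dagger$, and the potential is
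\begin{equation}
V=\lambda_H(H^\dagger H)^2-\frac{\lambda_{HS}}2S^2H^\dagger H+\frac{\lambda_S}4S^4
-\sigma S\,{\rm Re}\,\Tr(\hat yU)+\frac\tau2\,\delta^2 .
\label{V}
\end{equation}
Here $\delta\equiv\theta_h-\arg\det U$ modulo $2\pi$, on the branch of lowest energy,
$|\delta|\le\pi$. As in Ref.~\cite{Mae}, we take $\lambda_H>0$, $\lambda_{HS}>0$ and
\begin{equation}
\lambda\equiv\lambda_S-\frac{\lambda_{HS}^2}{4\lambda_H}>0 .
\end{equation}
With $H=(0,h/\sqrt2)^T$, the minimum over $h$ lies at
\begin{equation}
v=|S|\sqrt{\frac{\lambda_{HS}}{2\lambda_H}},
\label{vS}
\end{equation}
where the first three terms of $V$ add up to $\lambda S^4/4$.

\subsection{Minimum at a fixed value of $S$}
We first fix $S>0$. The outcome of this subsection is known \cite{DVV,DRVY}, but we derive
it because its global form is needed below. Using $U\to U^\dagger$, we can replace
$\theta_h$ by its distance $\theta\in[0,\pi]$ from $2\pi\mathbb Z$. Let $E(S,\theta)$ be
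the minimum over $U$ of the last two terms in Eq.~(\ref{V}).

A minimum is a stationary point of the smooth branch on which it lies. Varying
$U\to e^{iX}U$ with Hermitian $X$ gives
$\sigma S(U\hat y-\hat yU^\dagger)=2i\tau\delta\,{\bf 1}$. Hence $U\hat y$ commutes with
its adjoint, which means $U\hat y^2U^\dagger=\hat y^2$. Thus $U$ commutes with $\hat y$,
and a flavor rotation that preserves $\hat y$ brings it to the form
$U_g={\rm diag}(e^{i\varphi_i})$ with $|\varphi_i|\le\pi$. We have
\begin{gather}
E=-\sigma SW+\frac\tau2\delta^2,\qquad W\equiv\sum_iy_i\cos\varphi_i,\label{E}\\
\sigma Sy_i\sin\varphi_i=\tau\delta\equiv Q .\label{stat}
\end{gather}
The quantity $Q$ is the topological charge density, and it measures CP violation.

The expression (\ref{E}) increases strictly with each of $|\varphi_i|$ and $|\delta|$. The
sum $L=|\delta|+\sum_i|\varphi_i|$ is at least $\theta$. If $L>\theta$, the admissible
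angles $(\theta/L)|\varphi_i|$ and $(\theta/L)|\delta|$ would have lower energy. Therefore
$L=\theta$, and
\begin{equation}
\varphi_i\ge0,\qquad\delta\ge0,\qquad\psi+\delta=\theta,\qquad\psi\equiv\sum_i\varphi_i .
\label{simplex}
\end{equation}
At $\theta=\pi$ this holds up to the CP transformation, which reverses all the signs. The
same rescaling shows that $E$ increases strictly with $\theta$.

Suppose $\delta>0$. Then $0<\sin\varphi_j\le\sin\varphi_1$ and $\varphi_1+\varphi_j<\pi$
for $j\ge2$, which imply $\varphi_j\le\varphi_1$ and $\varphi_j<\pi/2$.
Equations~(\ref{stat}) and (\ref{simplex}) reduce to
\begin{equation}
\theta=\Theta(\varphi_1)\equiv\varphi_1
+\sum_{j\ge2}\arcsin\Bigl(\frac{y_1}{y_j}\sin\varphi_1\Bigr)
+\frac{\sigma Sy_1}\tau\sin\varphi_1 .
\label{Theta}
\end{equation}
For $0<a\le1$ the derivative of $\arcsin(a\sin\varphi)$ is
$a\cos\varphi/(1-a^2+a^2\cos^2\varphi)^{1/2}$, which does not increase on $(0,\pi)$. So
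$\Theta$ is strictly concave, with $\Theta(0)=0$, $\Theta(\pi)=\pi$ and
\begin{equation}
\Theta'(\pi)=\frac{\sigma y_1}\tau(S_c-S),\qquad
S_c\equiv\frac\tau\sigma\Bigl(\frac1{y_1}-\sum_{j\ge2}\frac1{y_j}\Bigr).
\end{equation}
Equation~(\ref{Theta}) therefore has exactly one root in $(0,\pi)$ if $0<\theta<\pi$, or
if $\theta=\pi$ and $S>S_c$. Otherwise it has none.

The case $\delta=0$ requires every $\varphi_i$ to be $0$ or $\pi$, so that $\theta=0$ or
$\pi$. At $\theta=\pi$ the lowest such point is $(\pi,0,\dots,0)$. Let us displace it to
$\delta=t/\tau$, $\varphi_j=t/(\sigma Sy_j)$ and $\varphi_1=\pi-tR$, where
$R=1/\tau+\sum_{j\ge2}1/(\sigma Sy_j)$. The energy changes by
$\frac12t^2R\,\Theta'(\pi)+O(t^4)$, so this point is not a minimum when $S>S_c$. When
$S\le S_c$ it is the only minimum, since then $y_1<y_2$.

The minimum in the region (\ref{simplex}) is thus always unique. It is consequently
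continuous in $S$, and $\partial E/\partial S=-\sigma W$.

\subsection{Response of the hidden sector to $S$}
Being a minimum of linear functions, $E$ is concave in $S$. The sum $\lambda S^4/4+E$
could therefore have competing minima. To exclude this we consider
\begin{equation}
\gamma\equiv\frac{\partial\ln W}{\partial\ln S}
=\frac{S\,\partial_S^2E}{\partial_SE}.
\end{equation}
On an interval of $S$ where $\delta=0$, $W$ is a positive constant and $\gamma=0$.

For $\delta>0$, put $C=\sum_i\cot\varphi_i$ and $n=(1,\dots,1)^T$. By Eq.~(\ref{stat}),
$\sigma SW=QC$, and the Hessian with respect to the angles is
\begin{equation}
K={\rm diag}(\sigma Sy_i\cos\varphi_i)+\tau\,nn^T
=Q\Bigl[{\rm diag}(\cot\varphi_i)+\frac{nn^T}\delta\Bigr].
\label{K}
\end{equation}
We claim that any $N\ge2$ positive angles with sum $\psi<\pi$ satisfy $C>0$ and
\begin{equation}
\sum_ix_i^2\cot\varphi_i\ \ge\ \Bigl(\cot\psi+\frac1C\Bigr)\Bigl(\sum_ix_i\Bigr)^2
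\label{cot}
\end{equation}
for all real $x_i$. Note that one of the cotangents may be negative.

To prove this, let $a=\cot\varphi_1$ and $b=\cot\varphi_2$. Then
$a+b=\sin(\varphi_1+\varphi_2)/(\sin\varphi_1\sin\varphi_2)>0$. From
$\cot(\varphi_1+\varphi_2)=(ab-1)/(a+b)$ we get
\begin{align}
ax_1^2+bx_2^2&=(x_1+x_2)^2\cot(\varphi_1+\varphi_2)
+\frac{(x_1+x_2)^2+(ax_1-bx_2)^2}{a+b},\label{id1}\\
a+b&=\cot(\varphi_1+\varphi_2)+\frac{a^2+ab+b^2+1}{a+b}.\label{id2}
\end{align}
Equation~(\ref{id1}) proves the claim for $N=2$, with equality when $ax_1=bx_2$. For $N>2$
we merge two angles into $\varphi_1+\varphi_2$ and two components into $x_1+x_2$. By
Eq.~(\ref{id1}) this does not increase the left-hand side of Eq.~(\ref{cot}). By
Eq.~(\ref{id2}) it replaces $C$ by some $C'<C$, and $C'>0$ by the induction hypothesis.
Since $1/C'>1/C$, the claim follows.

The last term of Eq.~(\ref{id1}) vanishes only if $x_1=x_2=0$. Merging all the angles,
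starting from a nonzero component, we see that $x^TKx>0$ when $n^Tx=0$ and $x\neq0$.
Next put $u\equiv\pi-\psi$. Because $\theta\le\pi$, we have $0<\delta\le u<\pi$, and
\begin{equation}
\frac1\delta+\cot\psi\ \ge\ \frac1u-\cot u\ >\ 0 .
\end{equation}
With Eq.~(\ref{cot}) this shows that $K$ is positive definite and that
\begin{equation}
x^TKx>\frac QC\,(n^Tx)^2\qquad(x\ne0).
\label{Kbound}
\end{equation}

Differentiation of Eq.~(\ref{stat}) gives $\partial_S\varphi=-(Q/S)K^{-1}n$, and so
\begin{equation}
\partial_S^2E=-\frac{Q^2}{S^2}\,n^TK^{-1}n,\qquad\gamma=\frac QC\,n^TK^{-1}n .
\label{gamK}
\end{equation}
Taking $x=K^{-1}n$ in Eq.~(\ref{Kbound}), we arrive at
\begin{equation}
0\le\gamma<1,
\label{gam}
\end{equation}
with $\gamma>0$ whenever $Q\ne0$. Hence $W/S$ is positive and strictly decreasing in $S$.
Equivalently, \emph{$E$ is a strictly convex function of $S^2$, for every $N\ge2$, every
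vacuum angle and all Yukawa couplings}. We shall see in Sect.~3.1 that the constant $1$ in
Eq.~(\ref{gam}) cannot be lowered.

\subsection{Minimum with respect to $S$}
The derivative of $\lambda S^4/4+E$ is $S(\lambda S^2-\sigma W/S)$. By Eq.~(\ref{gam}) the
bracket increases strictly, from negative to positive values. There is thus exactly one
stationary point with $S>0$. It is the minimum, and it satisfies
\begin{equation}
\lambda S^3=\sigma W,\qquad
\frac{d^2}{dS^2}\Bigl(\frac\lambda4S^4+E\Bigr)=(3-\gamma)\lambda S^2 .
\label{gap}
\end{equation}
For $Q\neq0$ the solution is explicit in terms of $\varphi_1$. Equation~(\ref{stat}) gives
the other angles, Eq.~(\ref{gap}) gives $S$, and Eq.~(\ref{Theta}) gives $\theta$.

We must still compare the two signs of $S$. The substitution $(S,U)\to(-S,-U)$ leaves the
Lagrangian unchanged except for $\theta_h\to\theta_h+N\pi$. In the gauge theory it is an
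anomalous discrete chiral rotation. The effect of such a rotation on the sign of the quark
masses is familiar \cite{Cre}, as is the lifting of a discrete degeneracy by the anomaly
\cite{PTWW}. Here the sign is dynamical. Since $E$ increases with $\theta$, the ground
state takes the sign which gives the smaller angle, namely $\theta=\tb$ with
\begin{equation}
\tb=\begin{cases}
\min_{k\in\mathbb Z}|\theta_h-2\pi k|\ \le\pi&(N\ \mbox{even}),\\[2pt]
\min_{k\in\mathbb Z}|\theta_h-\pi k|\ \le\pi/2&(N\ \mbox{odd}).
\end{cases}
\label{tb}
\end{equation}

\emph{For odd $N$ the physics has period $\pi$.} The theory at $\theta_h=\pi$ is the same
as at $\theta_h=0$, and its ground state conserves CP. At $\theta_h=\pm\pi/2$, CP combined
with the above substitution is a symmetry. It exchanges two ground states with opposite $S$
and opposite $Q\ne0$, and is therefore spontaneously broken for all Yukawa couplings.

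For even $N$ the two signs of $S$ are equivalent, and CP is spontaneously broken at
$\theta_h=\pi$ precisely when the minimum lies above $S_c$. This is automatic if
$S_c\le0$. If $S_c>0$, it requires the derivative of the potential to be negative at $S_c$,
where $W=\sum_{j\ge2}y_j-y_1$. Thus CP is broken if and only if $y_1=y_2$ or
\begin{equation}
\frac1{y_1}-\sum_{j\ge2}\frac1{y_j}
<\frac{\sigma^{4/3}}{\tau\lambda^{1/3}}\Bigl(\sum_{j\ge2}y_j-y_1\Bigr)^{1/3}.
\label{crit}
\end{equation}
The minimum with $S>0$ and $Q\ge0$ is unique, and so it depends continuously on the
couplings. The coupling to $S$ therefore never makes the transition across the boundary
(\ref{crit}) first order.

\section{Physical effects of $\theta_h$}
From now on $S$ denotes $|\langle S\rangle|$, and all angles take their ground state values.

\subsection{On the VEV of the Higgs field}
For $0<\tb<\pi$ we have $\partial_\theta E=Q$, and Eq.~(\ref{gamK}) gives
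$\partial_SQ=-\tau\,n^T\partial_S\varphi=\gamma\sigma W/\delta$. With Eqs.~(\ref{vS}) and
(\ref{gap}) we obtain, at fixed couplings,
\begin{equation}
\frac{d\ln v}{d\tb}=-\frac{\gamma}{(3-\gamma)\,\delta}<0 .
\label{mono}
\end{equation}
The trial point $\varphi_i=\tb/N$ shows that
$-\sigma SW\le E\le-\sigma S\cos(\tb/N)\sum_iy_i$. Since $v^3\propto W$, it follows that
\begin{equation}
\Bigl(\cos\frac\tb N\Bigr)^{1/3}\le\frac{v(\theta_h)}{v(0)}\le1 .
\label{vbound}
\end{equation}
The lower bound is approached for equal, small Yukawa couplings, where $\delta\to0$. By
Eq.~(\ref{tb}), the ratio is at least $(3/4)^{1/6}\approx0.953$ for $N=3$, and at least
$2^{-1/6}\approx0.891$ for every $N\ge3$. A large effect is possible only for two flavors.

For $N=2$ the relation $y_1\sin\varphi_1=y_2\sin\varphi_2=Q/(\sigma S)$ implies
\begin{equation}
W^2=y_1^2+y_2^2+2y_1y_2\cos\psi,\qquad WQ=\sigma Sy_1y_2\sin\psi .
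\label{two}
\end{equation}
We introduce
\begin{equation}
S_*^2=\frac{\sigma^2y_1y_2}{\lambda\tau},\quad
w=\frac{S^2}{S_*^2},\quad
\kappa=S_*^2\sqrt{\frac\lambda\tau},\quad
r=\frac{y_2-y_1}{\kappa\sqrt{y_1y_2}},\quad
\epsilon=\frac{\pi-\tb}\kappa .
\end{equation}
With $m_i=y_iS$, the quantity $\sigma\sqrt{m_1m_2}/\tau$, which is small in
Ref.~\cite{Mae}, equals $\kappa\sqrt w$. Using $\delta=u-\kappa\epsilon$ and
$\sigma W=\lambda S^3$, we can write Eq.~(\ref{two}) as
\begin{equation}
w^3=r^2+\frac4{\kappa^2}\sin^2\frac u2,\qquad w\,(u-\kappa\epsilon)=\sin u .
\label{exact}
\end{equation}
These equations give $w$ and $\tb$ explicitly as functions of $u$. A solution with
$0<u<\pi$ and $\tb\le\pi$ is a stationary point with $\delta>0$, and so it is the ground
state. The criterion (\ref{crit}) becomes simply $r<1$. The VEV of Ref.~\cite{Mae} is
recovered by putting $u=\kappa\epsilon$ in the first equation. For small $u$, the second
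equation shows that this needs $w\gg1$, which small quark masses do not guarantee.

Consider $\tb=\pi$. If $r\ge1$, then $u=0$ and $w=r^{2/3}\ge1$. If $r<1$, then
$w=\sin u/u<1$, and
\begin{equation}
w\ \ge\ \cos^2\frac u2\ \ge\ 1-\frac{\kappa^2w^3}4\ \ge\ 1-\frac{\kappa^2w}4 ,
\end{equation}
where the first step uses $\tan(u/2)\ge u/2$. Together with Eq.~(\ref{mono}), this gives
for all $\theta_h$, $y_1$ and $y_2$
\begin{equation}
v^2\ \ge\ \frac{\lambda_{HS}}{2\lambda_H}\,
\frac{\sigma^2y_1y_2}{\lambda\tau}\,\frac1{1+\kappa^2/4}.
\label{floor}
\end{equation}
In the whole phase with spontaneous CP violation, the bound is attained within a factor
$1+\kappa^2/4$. There the electroweak scale is set by the topological susceptibility, and it
is linear in the Yukawa couplings instead of going as their cube root.

Let us now take the \emph{small Yukawa limit}. By this we mean $y_{1,2}\to0$ with $r$,
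$\epsilon$, the quartic couplings, $\sigma/f_\pi^3$ and $\tau/f_\pi^4$ held fixed, so that
$\kappa\propto y_1y_2\to0$. The variable $w$ stays bounded, because $w\ge2$ implies
$u\le2\kappa\epsilon$ and hence $w^3\le r^2+4\epsilon^2$. Therefore $u=O(\kappa)$, and
Eqs.~(\ref{exact}) and (\ref{floor}) give
\begin{equation}
(w-1)^2(w^3-r^2)=\epsilon^2w^2,\qquad w\ge\max(1,r^{2/3}),
\label{scal}
\end{equation}
with $\kappa^{-2}\sin^2u\to w^3-r^2$. In this range $(w-1)^2(w-r^2/w^2)$ increases from
zero to infinity, so the root is unique and increases with $\epsilon$. Equation~(\ref{scal})
replaces the lowest-order relation $w^3=r^2+\epsilon^2$.

Finally, for $N=2$ equality can be reached in Eq.~(\ref{cot}). Since $1/(n^TK^{-1}n)$ is the
minimum of $x^TKx$ on $n^Tx=1$, we have $1/\gamma=1+C(1/\delta+\cot\psi)$. Inserting
$\delta=\sin u/w$ and $C=\kappa^2w^2/\delta$, we find for $Q\neq0$
\begin{equation}
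\frac1\gamma=1+\frac{\kappa^2w^3(w-\cos u)}{\sin^2u}
\ \longrightarrow\ \frac{w^4-r^2}{w^3-r^2}.
\end{equation}
For $\tb=\pi$ and $r<1$ the limit is $\gamma=1$. The bound (\ref{gam}) is therefore sharp.

\subsection{On the Higgs particle mass}
For general $N$ we write $U=e^{iX}U_g$. The canonical meson fields are
$\chi_i=f_\pi X_{ii}/\sqrt2$ and $\pi_{ij}=f_\pi X_{ij}/\sqrt2$ $(i<j)$, and
$\phi=(\hat h,\hat S)^T$ denotes the scalar fluctuations. The quadratic part of
Eq.~(\ref{V}) is
\begin{align}
V_2={}&\frac12\phi^T{\cal M}^2\phi+\frac{\sqrt2\,Q}{f_\pi S}\,\hat S\sum_i\chi_i
+\frac12\sum_i\mu_i^2\chi_i^2+\frac\tau{f_\pi^2}\Bigl(\sum_i\chi_i\Bigr)^2\nonumber\\
&+\sum_{i<j}\frac{\mu_i^2+\mu_j^2}2\,|\pi_{ij}|^2,
\label{V2}
\end{align}
where
\begin{equation}
\mu_i^2=\frac{2\sigma Sy_i\cos\varphi_i}{f_\pi^2},\qquad
{\cal M}^2=\begin{pmatrix}2\lambda_Hv^2&-\lambda_{HS}vS\\
-\lambda_{HS}vS&\ 3\lambda S^2+\lambda_{HS}v^2\end{pmatrix}.
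\end{equation}
The matrix ${\cal M}^2$ is the one in Ref.~\cite{Mae}. The second term of
Eq.~(\ref{V2}) is absent there. Its coefficient is the same for all flavors because of
Eq.~(\ref{stat}).

Eliminating the $\chi_i$ at momentum $p$ subtracts from the $\hat S\hat S$ entry of
${\cal M}^2$ the quantity
\begin{equation}
\Pi(p^2)=\frac{Q^2}{S^2}\,n^T\Bigl(K-\frac{f_\pi^2p^2}2\Bigr)^{-1}n,\qquad
\Pi(0)=\gamma\lambda S^2 .
\end{equation}
The resulting determinant must vanish at $p^2=m_h^2=\rho v^2$, with $\rho\approx0.2586$.
Using Eq.~(\ref{vS}), we obtain the exact condition
\begin{equation}
\lambda\Bigl[3-\frac{\Pi(m_h^2)}{\lambda S^2}\Bigr]
=\frac{\rho\,\lambda_{HS}}{2\lambda_H}\Bigl(1+\frac{\lambda_{HS}}{2\lambda_H-\rho}\Bigr).
\label{higgs}
\end{equation}
If the neutral mesons are much heavier than the Higgs particle, the square bracket is
$3-\gamma$, which lies between 2 and 3.

For $N=2$ we use $\eta=(\chi_1+\chi_2)/\sqrt2$ and $\pi_3=(\chi_1-\chi_2)/\sqrt2$. Their
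diagonal squared masses are $M_\eta^2+m_\pm^2$ and $m_\pm^2$, where $m_\pm=m(\pi^\pm)$. The
mixing terms are $\Delta\,\eta\pi_3+B\,\eta\hat S$. From Eqs.~(\ref{stat}) and (\ref{gap}),
\begin{equation}
m_\pm^2=\frac{\lambda S^4}{f_\pi^2},\qquad M_\eta^2=\frac{4\tau}{f_\pi^2},\qquad
\Delta=m_\pm^2\frac{y_1^2-y_2^2}{W^2},\qquad B=\frac{2Q}{f_\pi S}.
\label{entries}
\end{equation}
With $W^2=y_1y_2\kappa^2w^3$ and $\delta=\sin u/w$, these satisfy
\begin{equation}
\frac{m_\pm^2}{M_\eta^2}=\frac{\kappa^2w^2}4,\qquad
\frac{\Delta^2}{m_\pm^2M_\eta^2}=\frac{r^2}{w^4}\Bigl(1+\frac{\kappa^2r^2}4\Bigr),\qquad
\xi\equiv\frac{B^2}{\lambda S^2M_\eta^2}=\frac{\sin^2u}{\kappa^2w^4},
\label{ratios}
\end{equation}
and
\begin{equation}
\Pi(p^2)=\frac{B^2}{M_\eta^2+m_\pm^2-p^2-\Delta^2/(m_\pm^2-p^2)} .
\end{equation}
In the small Yukawa limit both $m_\pm^2/S^2$ and $S^2/M_\eta^2$ are $O(\kappa)$. The pions
are then much lighter than the two scalars, and $\eta$ is much heavier. The denominator of
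$\Pi(m_h^2)$ is $M_\eta^2[1+O(\kappa)]$, so that
\begin{equation}
3-\frac{\Pi(m_h^2)}{\lambda S^2}\ \longrightarrow\ 3-\xi,\qquad\xi=\frac{w^3-r^2}{w^4}.
\label{xi}
\end{equation}
At $\tb=\pi$ and $r<1$ this equals $2+r^2$.

It was remarked in Ref.~\cite{Mae} that higher orders in the quark masses make the mass
matrix depend on $\theta_h$. Equation~(\ref{xi}) shows that near $\theta_h=\pi$ this
dependence remains of order one however light the quarks are. For $y_1=y_2$ and given
$\lambda_H,\lambda_{HS}$, the value of $\lambda$ required at $\theta_h=\pi$ is $3/2$ times
the value required at $\theta_h=0$.

\subsection{On the mass difference between $\pi^0$ and $\pi^\pm$}
We stay with $N=2$ and now eliminate the scalars. Define
\begin{equation}
G(p^2)=\bigl[({\cal M}^2-p^2)^{-1}\bigr]_{SS}
=\frac{2\lambda_Hv^2-p^2}{\det({\cal M}^2-p^2)},\qquad G(0)=\frac1{3\lambda S^2}.
\end{equation}
The mass $m_0=m(\pi^0)$ satisfies
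\begin{equation}
(m_\pm^2-m_0^2)\bigl[M_\eta^2+m_\pm^2-m_0^2-B^2G(m_0^2)\bigr]=\Delta^2 .
\end{equation}
By Eq.~(\ref{ratios}), the relative difference $D=(m_\pm^2-m_0^2)/m_\pm^2$ obeys exactly
\begin{equation}
D\Bigl[1+\frac{\kappa^2w^2}4D-\xi\,\lambda S^2G(m_0^2)\Bigr]
=\frac{r^2}{w^4}\Bigl(1+\frac{\kappa^2r^2}4\Bigr).
\label{Dexact}
\end{equation}
Dropping $G$ gives the result for fixed quark masses \cite{DRVY}. Replacing the whole
bracket by 1, and putting $u=\kappa\epsilon$ in $w$, gives the result of Ref.~\cite{Mae}.

In the small Yukawa limit $\lambda S^2G(m_0^2)\to1/3$, and we find
\begin{equation}
D=\frac{r^2}{w^4}\cdot\frac3{3-\xi}=\frac{3r^2}{3w^4-w^3+r^2},
\label{D}
\end{equation}
with $w$ given by Eq.~(\ref{scal}). Although the scalars are much heavier than the pions,
they do not decouple. They multiply the mass difference by $3/(3-\xi)$, which ranges from 1
to $3/2$.

Since $3w^4-w^3$ increases for $w\ge1$, $D$ increases with $\tb$. Since $r^2\le w^3$, we
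also have $D\le1/w$. A sizable mass difference thus occurs only for $w$ of order one, where
the lowest-order treatment fails. At $\theta_h=\pi$,
\begin{equation}
D\big|_{\theta_h=\pi}=\begin{cases}
r^{-2/3}&(r\ge1),\\[3pt]
\dfrac{3r^2}{2+r^2}&(r\le1).
\end{cases}
\end{equation}
The first line agrees with Ref.~\cite{Mae}, whose formula would continue as $r^{-2/3}>1$
for $r<1$. The true mass difference reaches its maximum $D=1$ at $r=1$, where $\pi^0$ is
massless, and returns to zero as $y_1\to y_2$. On the second line, a calculation with the
same quark masses held fixed would give $D=r^2$.

\subsection{On the stability of $\pi^0$}
Let $N$ be arbitrary again. The fields which are singlets of the unbroken flavor group are
$\hat h$, $\hat S$ and one meson for each distinct Yukawa coupling. They correspond to
vectors $\chi$ with $\chi_i=\chi_j$ whenever $y_i=y_j$.

Suppose that $Q\ne0$ and that a mass eigenvector in this space, with eigenvalue $m^2$, has
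$\hat h=0$. The $\hat h$ row of the eigenvalue equation for Eq.~(\ref{V2}) gives
$\hat S=0$. The $\hat S$ row then gives $\sum_i\chi_i=0$, and the other rows give
$(\mu_i^2-m^2)\chi_i=0$. The numbers $\mu_i^2=2Q\cot\varphi_i/f_\pi^2$ are different for
different $y_i$. So $\chi$ is supported on a single group of degenerate flavors, is
constant there, and has zero sum. The eigenvector vanishes, which is a contradiction.

Hence \emph{every flavor-singlet meson has a nonzero Higgs component whenever $Q\ne0$}, and
it decays into standard model particles. By Sect.~2, $Q$ vanishes only at $\tb=0$ and in
the CP conserving phase at $\tb=\pi$. For $N=2$ and $y_1\ne y_2$, the neutral pion is such
a singlet. It was counted as dark matter in Ref.~\cite{Mae}, but no flavor symmetry
protects it (see also Ref.~\cite{Noe}).

Its Higgs component follows from the same equations. The $\pi_3$ row gives
$\eta=-(m_\pm^2-m_0^2)\pi_3/\Delta$, and the scalar rows give
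$\hat h=-\lambda_{HS}vSB\,\eta/\det({\cal M}^2-m_0^2)$. With Eqs.~(\ref{two}) and
(\ref{entries}) we obtain the exact relation
\begin{equation}
\frac{\hat h}{\pi_3}
=\frac{2y_1y_2\sin\psi}{y_1^2-y_2^2}\,
\frac{\lambda_{HS}\,vf_\pi\,(m_\pm^2-m_0^2)}{\det({\cal M}^2-m_0^2)} .
\label{mix}
\end{equation}
The mixing is proportional to the pion mass difference itself. When $\pi^0$ is mostly
$\pi_3$, its width into fermions and gauge bosons is
$(\hat h/\pi_3)^2\,\Gamma_{\rm SM}(m_0)$, where $\Gamma_{\rm SM}(m)$ is the width of a
standard Higgs particle of mass $m$.

To see the size of the effect, take $S=f_\pi=1$~TeV, $M_\eta=8$~TeV, $\lambda=0.04$,
$y_2=2y_1$ and $|\theta_h|\ll1$. Equations~(\ref{vS}) and (\ref{higgs}), with $v=246$~GeV,
give $\lambda_H\approx0.1305$, $\lambda_{HS}\approx0.0158$ and a second scalar at about
$348$~GeV. Further, $m_\pm=200$~GeV and $m_\pm^2-m_0^2\approx2.8~{\rm GeV}^2$, so that
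$|\hat h/\pi_3|\approx7\times10^{-6}|\theta_h|$. With
$\Gamma_{\rm SM}(200~{\rm GeV})\approx1.4$~GeV \cite{LHC}, the lifetime is about
$10^{-14}\,\theta_h^{-2}$~s. At this point $\pi^0$ survives until today only if
$|\theta_h|\lesssim10^{-16}$. The $\pi^\pm$ remain stable for every $\theta_h$, because
they carry a conserved flavor charge.

\section{Conclusion}
We have found the exact tree-level ground state of the Hur--Ko model with a hidden vacuum
angle, using the DVV Lagrangian with any number $N\ge2$ of flavors. The hidden-sector energy
is convex in $S^2$. This makes the ground state unique up to symmetries, and for even $N$
it gives the criterion (\ref{crit}) for spontaneous CP violation, with a continuous onset.
For odd $N$ the sign of $S$ halves the period in $\theta_h$ and moves spontaneous CP
violation to $\theta_h=\pm\pi/2$.

The Higgs VEV decreases with $\tb$ and obeys the sharp bound (\ref{vbound}). For two flavors
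it also has the lower bound (\ref{floor}). The Higgs mass condition and the pion mass
difference are given by Eqs.~(\ref{higgs}) and (\ref{Dexact}). For nearly degenerate quarks
and $\theta_h$ near $\pi$, the mixing of $S$ with the mesons changes both by a factor of up
to $3/2$. For unequal quark masses and $Q\neq0$, the same mixing lets $\pi^0$ decay according
to Eq.~(\ref{mix}).

The period $\pi$ for odd $N$ follows from the anomaly and holds in the gauge theory itself.
The other results hold within the DVV model. Terms of second order in the quark masses
which this model omits are smaller by $1/N_c$ than the terms $\sigma^2m^2/\tau$ which it
keeps \cite{DRVY}. For three colors they may change $S_*$ and the coefficients of Sect.~3
appreciably. We have not included loop corrections, and we have not studied metastable
states or the thermal history. A natural next step is the relic density of $\pi^\pm$, since
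$\pi^+\pi^-\to\pi^0\pi^0$ followed by the decay of $\pi^0$ is an annihilation channel of
the type considered in Ref.~\cite{Kop}.

\end{document}
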